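\documentclass[a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A Short Proof of an Orthogonality Property\\ of the Legendre Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bos, Narayan, Levenberg and Piazzon proved that the orthonormal Legendre polynomials of degree at most $n$ remain orthonormal when Lebesgue measure on $[-1,1]$ is replaced by the arcsine measure times the normalized Christoffel function of degree $n$. We give a short, self-contained proof by induction on $n$. Passing from $n-1$ to $n$ leaves the moments of order below $2n$ unchanged, and the moment of order $2n$ is fixed by the normalization.
\end{abstract}

\vskip0.2cm
\noindent
{\small{\bf Keywords:} Legendre polynomials, Christoffel function, arcsine measure}

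\vskip0.2cm
\noindent
{\small{\bf AMS Subject Classification:} 33C45, 42C05}

\vskip1cm
Write $P_k$ for the Legendre polynomials, with generating function
\begin{equation}\label{GF}
g(t):=\sum_{k=0}^\infty P_k(x)t^k=\frac{1}{\sqrt{1-2xt+t^2}},\qquad x\in[-1,1],\quad t\in(-1,1).
\end{equation}
Recall that $P_k$ has degree $k$ and the parity of $k$, and that the polynomials $P_k^*:=\sqrt{(2k+1)/2}\,P_k$ are orthonormal for $dx$ on $[-1,1]$ (see \cite[Chapter IV]{Sz}). Nothing else about them will be needed.

The reciprocal of the normalized Christoffel function is
\begin{equation}\label{CF}
K_n(x):=\frac{1}{n+1}\sum_{k=0}^n (P_k^*(x))^2=\frac{1}{2(n+1)}\sum_{k=0}^n(2k+1)P_k(x)^2 .
\end{equation}
It is a positive, even polynomial of degree exactly $2n$, and $\int_{-1}^1K_n(x)\,dx=1$. On $(-1,1)$ it converges to the arcsine density $1/(\pi\sqrt{1-x^2})$, so that
\[
L_n(p):=\int_{-1}^1\frac{p(x)}{K_n(x)}\,\frac{dx}{\pi\sqrt{1-x^2}}
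\]
should be close to $\int_{-1}^1p(x)\,dx$ for large $n$. Bos, Narayan, Levenberg and Piazzon \cite{BNLP} discovered that in low degrees there is no error at all.

\begin{theorem}\label{main}
For every $n\ge0$,
\begin{equation}\label{MR}
\int_{-1}^1P_i^*(x)P_j^*(x)\frac{1}{K_n(x)}\,\frac{dx}{\pi\sqrt{1-x^2}}=\delta_{ij},\qquad 0\le i,j\le n.
\end{equation}
In fact, for every real polynomial $p$ of degree at most $2n+1$,
\begin{equation}\label{Exact}
L_n(p)=\int_{-1}^1p(x)\,dx .
\end{equation}
\end{theorem}

Equation \eqref{MR} is the theorem of \cite{BNLP}, and \eqref{Exact} is an equivalent form of it, since the extra degree comes from symmetry. Its authors point out that it yields optimally stable least-squares approximation from arcsine-distributed samples. Bos and Ware \cite{BW} later showed that the Legendre polynomials are essentially the only orthogonal polynomials with this property.

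The one proof that we have found in the literature is the original one. It factors $K_n$ on the unit circle by means of the Christoffel--Darboux formula and locates the zeros of the factor with the Gauss--Lucas Theorem. It then evaluates $L_n(P_k)$ for each $k\le 2n$, using partial fractions built from four recursively defined families and a hypergeometric formula for the factor. From \cite{BNLP} we take the passage to the circle and the idea of a zero-free factor. Parts (a) and (b) of the lemma below correspond to Proposition 1 and the location of zeros in Lemma 2 there, and are proved afresh.

Reciprocals of positive polynomials are the weights of the classical Bernstein--Szeg\H{o} theory (see \cite[Section 2.6]{Sz} and \cite[Section 1.1]{GI}). The use of Rouch\'e's Theorem from one degree to the next is standard in that theory, as is the fact that successive weights share their low moments (see \cite[Section 1.7]{Si} and \cite{ENZG}). These ideas lie behind our argument, but no result of the theory is used. The simplification here comes from writing the factor as a partial sum of \eqref{GF} and from the identity (c), which compares $K_n$ with $K_{n-1}$. The only integrals left to evaluate are then trivial ones.

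\bigskip
\noindent{\bf Proof of Theorem \ref{main}.} It suffices to prove \eqref{Exact}, since \eqref{MR} is the case $p=P_i^*P_j^*$. The substitution $x=\cos\theta$ gives
\begin{equation}\label{InTheta}
L_n(p)=\frac{1}{2\pi}\int_0^{2\pi}\frac{p(\cos\theta)}{K_n(\cos\theta)}\,d\theta .
\end{equation}
Put $J(z):=(z+1/z)/2$, so that $J(e^{i\theta})=\cos\theta$, and let
\[
G_n(z):=\sum_{k=0}^n z^kP_k(J(z)).
\]
This is a polynomial in $z$ because $\deg P_k=k$, and $G_0=1$.

\begin{lemma}\label{key}
Let $z=e^{i\theta}$ and $x=\cos\theta$. Then
\begin{description}
\item[(a)] $|G_n(z)|^2=2(n+1)K_n(x)$;
\item[(b)] the polynomial $G_n$ has no zeros in the closed unit disk;
\item[(c)] $\displaystyle \frac{1}{K_{n-1}(x)}-\frac{1}{K_n(x)}=2\re\frac{z^{2n}}{G_{n-1}(z)G_n(z)}$ \ for $n\ge1$.
\end{description}
\end{lemma}

\noindent{\bf Proof.} By \eqref{GF},
\[
(tg(t))'=g(t)\,\frac{1-xt}{1-2xt+t^2}=g(t)\re\frac{1}{1-tz}=g(t)\sum_{m=0}^\infty t^m\cos m\theta .
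\]
Comparing coefficients of $t^n$, we obtain the known identity \cite{W}
\[
(n+1)P_n(x)=\sum_{k=0}^nP_k(x)\cos((n-k)\theta)=\re\left(z^{-n}G_n(z)\right).
\]
For $n\ge1$, abbreviate $P:=P_n(x)$. As $G_n(z)-G_{n-1}(z)=z^nP$, there is a real number $V$ such that
\[
u:=z^{-n}G_n(z)=(n+1)P+iV,\qquad v:=z^{-n}G_{n-1}(z)=nP+iV .
\]
All three statements are read off from this pair of formulas.

(a) We have $|G_n(z)|^2-|G_{n-1}(z)|^2=|u|^2-|v|^2=(2n+1)P_n(x)^2$. Sum these equations, starting from $G_0=1$, and compare with \eqref{CF}.

(b) By (a), on the unit circle $|G_n|^2\ge1+P^2>|G_n-G_{n-1}|^2$. So $G_n$ has no zeros on the circle and, by Rouch\'e's Theorem, has as many zeros inside it as $G_{n-1}$. But $G_0=1$ has none.

(c) Since $n|u|^2-(n+1)|v|^2=n(n+1)P^2-V^2=\re(uv)$, part (a) gives
\[
\frac{1}{2K_{n-1}(x)}-\frac{1}{2K_n(x)}=\frac{n}{|v|^2}-\frac{n+1}{|u|^2}=\frac{\re(uv)}{|uv|^2}=\re\frac{1}{uv},
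\]
and $uv=z^{-2n}G_{n-1}(z)G_n(z)$. $\square$

\bigskip
We now prove \eqref{Exact} by induction on $n$. It holds for $p=x^{2n+1}$, where both sides are $0$ because $K_n$ is even. It also holds for $p=K_n$, where both sides are $1$. For $n=0$ this is all that is required.

Let $n\ge1$. As $K_n$ has degree exactly $2n$, it remains by linearity to treat $p$ of degree at most $2n-1$. By \eqref{InTheta} and (c),
\[
L_{n-1}(p)-L_n(p)=2\re\frac{1}{2\pi}\int_0^{2\pi}h(e^{i\theta})\,d\theta,
\qquad h(z):=\frac{z^{2n}p(J(z))}{G_{n-1}(z)G_n(z)} .
\]
The numerator of $h$ is a polynomial that vanishes at $0$, and by (b) the denominator has no zeros in the closed unit disk. Hence the mean value of $h$ on the circle is $h(0)=0$. Therefore
\[
L_n(p)=L_{n-1}(p)=\int_{-1}^1p(x)\,dx
\]
by the induction hypothesis, and the Theorem is proved. $\square$

\end{document}
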